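\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conex}[theo]{Counterexample}
\newtheorem*{introcor}{Corollary \ref{main}}
\newtheorem*{introprop}{Proposition \ref{lift}}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\ff}{\mathbb F_2}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\mathrm H}

\title[The Frobenius twist and the module $F(1)$]{A short proof of twist injectivity for the unstable modules $\Phi^rF(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The doubling functor $\Phi$ plays the part of the Frobenius twist for unstable modules over the mod $2$ Steenrod algebra. By computing part of the minimal injective resolution of $F(1)$, Nguyen The Cuong showed that $\Phi$ is injective on $\Ext^i_\U(\Phi^rF(1),\Phi^rF(1))$ for every $r$, when $i$ lies in an explicit infinite set. We give a short proof of this theorem, for a larger set of degrees. It rests on a lifting criterion, a Yoneda product, and the inspection of twenty monomials in the Lambda algebra. We also show that injectivity fails for $i=70$ and $r=4$.
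\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In positive characteristic, the Frobenius twist is injective on extension groups of rational $GL_n$-modules \cite{Jan87}, and on those of strict polynomial functors \cite{FFSS99}. At the prime $2$, Hai's functor \cite{Hai10} sends strict polynomial functors to the category $\U$ of unstable modules, and turns the twist into the doubling functor $\Phi$. One may therefore ask whether $\Phi$ is injective on extension groups in $\U$.

Nguyen The Cuong \cite{Ngu15} observed that this fails in general. He then examined the twists of the free unstable module $F(1)$. His main theorem is the following statement, which we reprove here.

\begin{introcor}
Suppose that $i\le 49$, or that $i=2^n-2^5+t$ with $n>5$ and $0\le t\le 2^5+2$. Then
\[
\Phi:\Ext^i_\U(\Phi^rF(1),\Phi^rF(1))\longrightarrow\Ext^i_\U(\Phi^{r+1}F(1),\Phi^{r+1}F(1))
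\]
is injective for all $r\ge0$.
\end{introcor}

The proof in \cite{Ngu15} describes the nilpotent part of the minimal injective resolution of $F(1)$ in these degrees. This calls for a periodicity theorem, a classification of extensions by means of Bockstein chains, Wall's relations, and tables of matrices of Steenrod operations. We neither use nor reprove that description.

Instead, we compare the groups above with $\Ext^*_\F(I,I)$, the Mac Lane cohomology of $\ff$, computed by Franjou, Lannes and Schwartz \cite{FLS94}. The comparison map is the edge homomorphism of a spectral sequence whose rows are extension groups with values in the quotients $F(1)/\Phi^kF(1)$. Since $F(1)$ is projective, a class which lifts from such a quotient to $F(1)$ supports no differential. The theorem thus follows from a lifting property.

\begin{introprop}
Let $r\ge1$. If $s\le1$ or $k\le5$, the map
\[
\Ext^s_\U(\Phi^rF(1),F(1))\longrightarrow\Ext^s_\U(\Phi^rF(1),F(1)/\Phi^kF(1))
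\]
is surjective.
\end{introprop}

The Lambda algebra shows that there are very few classes to lift, and the generators of $\Ext^*_\F(I,I)$ and their products provide the lifts. The argument treats all values of $n$ at once and covers further degrees (Theorem \ref{general}). Some restriction on $i$ is necessary: Counterexample \ref{counter} disproves the conjecture, stated at the end of \cite[\S7]{Ngu15}, that injectivity holds in every degree.

Several ingredients come from earlier work. The spectral sequence, the description of its rows (Lemma \ref{rows}), the replacement of $\Phi^rF(1)$ by $F(1)$ in the second variable, and the idea of multiplying the classes of \cite{FLS94} all appear in \cite{Ngu15}; see also \cite{CS15}. We prove what we need of them. Cancellation by leading terms, and the reduction to odd endings, belong to the Curtis algorithm \cite{Tan85}, \cite[\S3.3]{Rav86}. The groups bounded in Lemma \ref{small} are classical. Our contribution is the lifting criterion and its verification.

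\subsection*{Plan of the article}
Section 2 recalls the link between unstable modules and functors and establishes the criterion. Section 3 locates the generators of the minimal projective resolution of $\Phi^rF(1)$. The lifts are constructed in Section 4. The last section contains the theorem and the counterexample.

\section{Unstable modules and functors}

The ground field is $\ff$, and $\Ext$ without a subscript is taken in $\U$. Our general reference is \cite{Sch94}.

\subsubsection*{Unstable modules}
The projective module $F(q)$ represents $N\mapsto N^q$. The module $F(1)\subset\ff[u]$ has basis $u^{2^a}$, $a\ge0$. The functor $\Phi$ is exact, and the natural map $\mathrm{Sq}_0:\Phi N\to N$ has nilpotent kernel and cokernel. It identifies $\Phi^rF(1)$ with the submodule of $F(1)$ generated by $u^{2^r}$. We put
\[
M_r=\Phi^rF(1)=\langle u^{2^a}: a\ge r\rangle,\qquad
Q_k=F(1)/M_k=\langle u^{2^a}: a<k\rangle .
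\]
Thus $M_a/M_{a+1}=\Sigma^{2^a}\ff$ and $Q_0=0$. We write $v(j)$ for the $2$-adic valuation of $j$, with the conventions $v(0)=\infty$, $M_\infty=0$ and $Q_\infty=F(1)$.

\subsubsection*{Functors}
Let $\F$ be the category of functors from finite-dimensional vector spaces to vector spaces, $I$ the inclusion functor, and $\Gamma^q$ the $q$-th divided power. Henn, Lannes and Schwartz \cite{HLS93} define an exact functor $f:\U\to\F$ which annihilates nilpotent modules, sends $F(q)$ to $\Gamma^q$, and has a right adjoint $m$.

The inclusion $M_r\subset F(1)$ identifies $fM_r$ with $I$, and $\mathrm{Sq}_0$ induces an isomorphism $f\Phi\cong f$. Hence
\begin{equation}\label{triangle}
f\circ\Phi=f:\ \Ext^i(M_r,M_r)\longrightarrow\Ext^i_\F(I,I).
\end{equation}
We use the following calculation, stated here for divided powers, which are dual to symmetric powers.

\begin{theo}[\cite{FLS94}]\label{fls}\leavevmode
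\begin{enumerate}
\item The group $\Ext^j_\F(\Gamma^q,I)$ is $\ff$ if $q=2^a$ with $0\le a<v(j)$, and is zero otherwise.
\item For $a<v(j)$, the nonzero map $\Gamma^{2^a}\to I$ induces an isomorphism $\Ext^j_\F(I,I)\to\Ext^j_\F(\Gamma^{2^a},I)$.
\item The Yoneda algebra $\Ext^*_\F(I,I)$ is exterior on classes $e_h$ of degree $2^{h+1}$, $h\ge0$.
\end{enumerate}
\end{theo}

\subsection{The cohomology of the complex $R$}
Choose an injective resolution $I\to J^\bullet$ in $\F$ and put $R=m(J^\bullet)$. Since $f$ is exact, $R$ is a complex of injective modules. By adjunction,
\[
\HH^j\Hom(M,R)=\Ext^j_\F(fM,I).
\]

\begin{lemm}\label{rows}
For every $j\ge0$, we have $\HH^j(R)\cong Q_{v(j)}$.
\end{lemm}

\begin{proof}
Taking $M=F(q)$ gives $\HH^j(R)^q=\Ext^j_\F(\Gamma^q,I)$. By Theorem \ref{fls}(1), the two modules have the same dimension in each degree, and both vanish for odd $j$. For even $j$, let $g:F(1)\to\HH^j(R)$ send $u$ to the nonzero class of degree $1$. The map $F(2^a)\to F(1)$ classifying $u^{2^a}$ has nilpotent cokernel, so $f$ turns it into the nonzero map $\Gamma^{2^a}\to I$. Theorem \ref{fls}(2) then gives $g(u^{2^a})\ne0$ for $a<v(j)$. So $g$ is onto, with kernel $M_{v(j)}$.
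\end{proof}

The hypercohomology spectral sequence of $R$ is therefore
\begin{equation}\label{ss}
E_2^{s,j}=\Ext^s(M,Q_{v(j)})\ \Longrightarrow\ \Ext^{s+j}_\F(fM,I).
\end{equation}
The inclusion $F(1)=\HH^0(R)\to R$ is adjoint to the augmentation $I\to J^\bullet$. Hence the edge homomorphism is the map $f:\Ext^s(M,F(1))\to\Ext^s_\F(fM,I)$.

\subsection{Reduction to a lifting problem}

\begin{prop}\label{criterion}
Let $M\in\U$ and $i\ge0$. Suppose that
\[
\Ext^s(M,F(1))\longrightarrow\Ext^s(M,Q_{v(j)})
\]
is surjective whenever $j\ge1$ and $s+j=i-1$. Then $f:\Ext^i(M,F(1))\to\Ext^i_\F(fM,I)$ is injective.
\end{prop}

\begin{proof}
As $F(1)$ is projective, the projection $F(1)\to Q_{v(j)}=\HH^j(R)$ lifts to a map of complexes $F(1)[-j]\to R$. The hypercohomology spectral sequence of $F(1)[-j]$ has a single row. By naturality, the image of $\Ext^s(M,F(1))$ in $E_2^{s,j}$ consists of permanent cycles. Under our hypothesis, no nonzero differential can therefore reach the position $(i,0)$.
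\end{proof}

\section{On the minimal projective resolution of $\Phi^rF(1)$}

\subsubsection*{The Lambda algebra}
We recall the following facts from \cite{BCK66,BC70}; see also \cite[\S3.3]{Rav86} and \cite[\S5]{Li21}. The differential algebra $\Lambda$ has generators $\lambda_i$, $i\ge0$, with
\begin{align*}
\lambda_i\lambda_{2i+1+n}&=\sum_{j\ge0}\binom{n-j-1}{j}\lambda_{i+n-j}\lambda_{2i+1+j}\qquad(n\ge0),\\
d\lambda_n&=\sum_{j\ge1}\binom{n-j}{j}\lambda_{n-j}\lambda_{j-1},
\end{align*}
where $\binom{p}{j}=0$ for $p<j$. A basis is given by the admissible monomials $\lambda_{i_1}\cdots\lambda_{i_s}$, those with $i_{l+1}\le2i_l$ for all $l$. Such a monomial has length $s$ and weight $\sum(i_l+1)$. The differential preserves the weight and raises the length by one.

For $n\ge1$, the unit and the admissible monomials with $i_1<n$ span a subcomplex $\Lambda(n)$. Its part $\Lambda(n)_t$ of weight $t$ satisfies
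\begin{equation}\label{lambda}
\HH^s(\Lambda(n)_t)\cong\Ext^s(\Sigma^n\ff,\Sigma^{n+t}\ff).
\end{equation}
Finally, the algebraic EHP sequence asserts that, for $i\ge1$,
\begin{equation}\label{ehp}
d(\lambda_ix)\equiv\lambda_i\,dx\pmod{\Lambda(i)}\qquad\text{for all }x\in\Lambda(2i+1).
\end{equation}

\subsection{The degrees of the generators}

\begin{lemm}\label{bounds}
Let $r\ge1$ and $s\ge0$.
\begin{enumerate}
\item For all $q$, we have $\Ext^s(M_r,\Sigma^q\ff)\cong\HH^s(\Lambda(2^r-1)_{q-2^r})$.
\item We have $\Ext^s(M_r,N)=0$ if $N$ vanishes in all degrees $q$ such that
\[
2^r+s\le q\le 2^s(2^r-2)+s+2 .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Omega$ be the left adjoint of $\Sigma$. It preserves projectives, its left derived functors $\Omega_l$ vanish for $l>1$, and there is an exact sequence \cite[\S1.7]{Sch94}
\[
0\to\Sigma\Omega_1M\to\Phi M\xrightarrow{\mathrm{Sq}_0}M\to\Sigma\Omega M\to0 .
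\]
So $\Omega$ sends a projective resolution of $M_r$ to a projective resolution of $\Omega M_r=\Sigma^{2^r-1}\ff$. For $q\ge1$, adjunction and \eqref{lambda} give (1). For $q=0$ both sides vanish, since $\ff$ is injective and $M_r^0=0$.

The $s$-th term of the minimal projective resolution of $M_r$ is a sum of modules $F(q)$ with $\Ext^s(M_r,\Sigma^q\ff)\neq0$. An admissible monomial of length $s$ in $\Lambda(2^r-1)$ has $i_l\le2^{l-1}(2^r-2)$, so its weight lies between $s$ and $s+(2^s-1)(2^r-2)$. Thus (2) follows from (1).
\end{proof}

In particular, for $r\ge1$,
\begin{equation}\label{vanish}
\Ext^s(M_r,Q_k)=0\qquad\text{if }\ 2^r+s>2^{k-1}.
\end{equation}
This applies for all $s$ when $k\le r$, and for all $s>0$ when $k=r+1$.

\subsection{The special cases}
The next lemma is the only explicit calculation in the proof.

\begin{lemm}\label{small}
Let $1\le r<a\le4$. The group $\Ext^s(M_r,\Sigma^{2^a}\ff)$ has dimension at most one. It is zero unless $s=2^a-2^r$ or $(s,a)=(2,r+1)$.
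\end{lemm}

\begin{proof}
We apply Lemma \ref{bounds}(1). The case $r=1$ is clear, since $\Lambda(1)$ has basis $\lambda_0^s$, $s\ge0$. There remain the three complexes $\Lambda(n)_t$ with $(n,t)=(3,4)$, $(7,8)$ and $(3,12)$. They correspond to $(r,a)=(2,3)$, $(3,4)$ and $(2,4)$.

For admissible monomials $x$ and $y$, write $x\to y$ if $y$ is the lexicographically greatest term in the admissible expansion of $dx$. Suppose given disjoint pairs $x\to y$ of basis monomials. Elements with distinct greatest terms are independent, so the rank of $d$ in length $s$ is at least the number of pairs with $x$ of length $s$. Hence $\dim\HH^s$ is at most the number of unpaired basis monomials of length $s$. Moreover, by \eqref{ehp}, $x\to y$ implies $wx\to wy$ whenever $w$ has positive indices and $wx$ is admissible.

First take all the pairs
\[
w\lambda_{2c}\lambda_0^{e}\ \to\ w\lambda_{2c-1}\lambda_0^{e+1}\qquad(c\ge1,\ e\ge0).
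\]
One side is a basis monomial if and only if the other is, because the upper bound imposed on an index (either $n-1$ or twice the preceding index) is even. This leaves $\lambda_0^t$, of length $t=2^a-2^r$, and the monomials whose last index is odd. The latter contain no $\lambda_0$. Writing a monomial as its string of indices, they are:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||l|}
\hline
\Lambda(3)_4 & 11\\ \hline
\Lambda(7)_8 & 33,\ 51;\quad 311,\ 221;\quad 1111\\ \hline
\Lambda(3)_{12} & 243;\quad 1223,\ 1241,\ 2123,\ 2231,\ 2321,\ 2411;\\
 & 11221,\ 12121,\ 12211,\ 21121,\ 21211,\ 22111;\quad 111111\\ \hline
\end{array}
\]
In the same notation, the defining formulas give the relations $(01)=(13)=0$, $(02)=(11)$ and $(03)=(21)$. They also show that $\lambda_1$ and $\lambda_3$ are cycles, and that $d(2)=(10)$, $d(4)=(30)+(21)$ and $d(5)=(31)$. It follows that
\begin{gather*}
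d(51)=(311),\quad d(221)=(1111),\quad d(23)=(121),\quad d(231)=(1211),\\
d(41)=(211),\quad d(411)=(2111),\quad d(43)=(321).
\end{gather*}
In $\Lambda(7)_8$, the pairs $51\to311$ and $221\to1111$ leave only $33$. In $\Lambda(3)_{12}$, all fourteen monomials are paired, as follows (a dot marks the end of the prefix $w$):
\begin{gather*}
2{\cdot}43\to2{\cdot}321,\qquad 12{\cdot}23\to12{\cdot}121,\qquad 12{\cdot}41\to12{\cdot}211,\\
21{\cdot}23\to21{\cdot}121,\qquad 2{\cdot}231\to2{\cdot}1211,\qquad 2{\cdot}411\to2{\cdot}2111,\\
11{\cdot}221\to11{\cdot}1111 .
\end{gather*}
Apart from $\lambda_0^t$, the only unpaired monomials are thus $11$ in $\Lambda(3)_4$ and $33$ in $\Lambda(7)_8$. In both cases the length is $2$ and $a=r+1$.
\end{proof}

\section{Construction of the lifts}

\begin{lemm}\label{classes}
Let $b\ge1$, and let $s$ be even with $0<s<2^{b+1}$. There is a class $y\in\Ext^s(M_b,M_{b+1})$ such that $f(y)\ne0$.
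\end{lemm}

\begin{proof}
Take $M=M_b$ in \eqref{ss}. For $0<j<2^{b+1}$ we have $v(j)\le b$, so the $j$-th row vanishes by \eqref{vanish}. Hence $f$ maps $\Ext^s(M_b,F(1))$ onto $\Ext^s_\F(I,I)=\ff$. Every class in the source comes from $\Ext^s(M_b,M_{b+1})$, because $\Ext^s(M_b,Q_{b+1})=0$.
\end{proof}

Let $\pi_a$ denote the projection $M_a\to\Sigma^{2^a}\ff$, whose kernel is $M_{a+1}$.

\begin{lemm}\label{detect}
Let $1\le r<a$. If $s=2^a-2^r$ or $(s,a)=(2,r+1)$, the map
\[
(\pi_a)_*:\Ext^s(M_r,M_a)\longrightarrow\Ext^s(M_r,\Sigma^{2^a}\ff)
\]
is nonzero.
\end{lemm}

\begin{proof}
Suppose that $(s,a)=(2,r+1)$. The source is nonzero by Lemma \ref{classes}. The map is injective, since $\Ext^2(M_r,M_{r+2})=0$ by Lemma \ref{bounds}(2).

Suppose that $s=2^a-2^r$. For $b\ge1$, Lemma \ref{classes} provides $y_b\in\Ext^{2^b}(M_b,M_{b+1})$ with $f(y_b)=e_{b-1}$. The Yoneda product
\[
z=y_{a-1}\cdots y_1\in\Ext^{2^a-2}(M_1,M_a)
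\]
is nonzero, since $f(z)=e_{a-2}\cdots e_0\neq0$. By Lemma \ref{bounds}(2), $\Ext^{2^a-2}(M_1,M_{a+1})=0$, so $\pi_az\ne0$. The left factor $\pi_a\,y_{a-1}\cdots y_r$ of $\pi_az$ is then nonzero too, and it has degree $2^a-2^r$.
\end{proof}

\begin{prop}\label{lift}
Let $r\ge1$. If $s\le1$ or $k\le5$, the map $\Ext^s(M_r,F(1))\to\Ext^s(M_r,Q_k)$ is surjective.
\end{prop}

\begin{proof}
A map $M_r\to Q_k$ is determined by the image of $u^{2^r}$, so it is zero or the composite $M_r\subset F(1)\to Q_k$. This settles $s=0$. For $s=1$, the target vanishes by Lemma \ref{bounds}(2), since there is no power of $2$ in $[2^r+1,\,2^{r+1}-1]$.

Let $s\ge2$. For every $a\le4$, the map $(\pi_a)_*$ is surjective on $\Ext^s(M_r,-)$. Indeed, if $a\le r$ its target is zero by Lemma \ref{bounds}(2), and if $a>r$ we combine Lemmas \ref{small} and \ref{detect}.

We now pass from $Q_a$ to $Q_{a+1}$ for $0\le a\le4$, starting from $Q_0=0$. Let $x\in\Ext^s(M_r,Q_{a+1})$. By induction, after subtracting a class coming from $F(1)$, we may assume that $x$ maps to zero in $\Ext^s(M_r,Q_a)$. Then $x$ comes from $\Ext^s(M_r,\Sigma^{2^a}\ff)$, hence from $\Ext^s(M_r,M_a)$, hence from $\Ext^s(M_r,F(1))$.
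\end{proof}

\section{The Frobenius twist}

By \eqref{vanish}, the inclusion $M_r\subset F(1)$ induces, for $r\ge1$, an isomorphism
\begin{equation}\label{target}
\Ext^*(M_r,M_r)\cong\Ext^*(M_r,F(1)),
\end{equation}
which is compatible with $f$.

\begin{theo}\label{general}
Let $i\ge0$. Suppose that, for every $k\ge6$, the residue of $i$ modulo $2^{k+1}$ lies outside the interval $[2^k+3,\ 2^k+2^{k-1}-1]$. Then, for all $r\ge0$, both maps
\[
f:\Ext^i(M_r,M_r)\to\Ext^i_\F(I,I),\qquad
\Phi:\Ext^i(M_r,M_r)\to\Ext^i(M_{r+1},M_{r+1})
\]
are injective.
\end{theo}

\begin{proof}
By \eqref{triangle} it is enough to treat $f$. The case $r=0$ is clear, since $F(1)$ is projective and its only nonzero endomorphism is the identity.

For $r\ge1$, we use \eqref{target} and check the hypothesis of Proposition \ref{criterion} for $M=M_r$. Let $j\ge1$, $s=i-1-j\geq0$ and $k=v(j)$. If $s\le1$ or $k\le5$, Proposition \ref{lift} applies. Otherwise $s\ge2$ and $k\ge6$. As $i\equiv2^k+s+1\pmod{2^{k+1}}$, the assumption on $i$ forces $s\ge2^{k-1}-1$. Then $\Ext^s(M_r,Q_k)=0$ by \eqref{vanish}.
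\end{proof}

\begin{coro}\label{main}
Suppose that $i\le49$, or that $i=2^n-2^5+t$ with $n>5$ and $0\le t\le2^5+2$. Then $\Phi:\Ext^i(M_r,M_r)\to\Ext^i(M_{r+1},M_{r+1})$ is injective for all $r\ge0$.
\end{coro}

\begin{proof}
Let $k\ge6$. If $i\le49$, or if $k\ge n$, then $i\le2^k+2$. If $k<n$, the residue of $i$ modulo $2^{k+1}$ is at most $2$, or at least $2^{k+1}-32\ge2^k+2^{k-1}$. In each case the condition of Theorem \ref{general} holds.
\end{proof}

Theorem \ref{general} also covers degrees outside this list, for instance $192$, $193$ and $194$.

\subsubsection*{A counterexample}
The first interval excluded by Theorem \ref{general} is $[67,95]$. It contains a degree in which the conclusion is false. The corollary does not depend on what follows.

\begin{conex}\label{counter}
The map $\Phi:\Ext^{70}(M_4,M_4)\to\Ext^{70}(M_5,M_5)$ is not injective.
\end{conex}

\begin{proof}
The complex $\Lambda(15)_{16}$ contains every admissible monomial of weight $16$ except $\lambda_{15}$. Now $\Lambda$ computes the cohomology of the Steenrod algebra $\mathcal A$ \cite{BCK66}. So \eqref{vanish} and Lemma \ref{bounds}(1) give
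\[
\Ext^5(M_4,Q_6)\cong\Ext^5(M_4,\Sigma^{32}\ff)\cong\Ext^{5,16}_{\mathcal A}(\ff,\ff).
\]
The last group contains the nonzero class $Ph_2$ \cite[\S3.2]{Rav86}.

Take $M=M_4$ in \eqref{ss}. By \eqref{vanish}, the $j$-th row vanishes unless $32$ divides $j$, and $E_2^{s,32}=0$ for $s>0$. Hence the nonzero group $E_2^{5,64}$ receives no differential, and can only map nontrivially to the position $(70,0)$. It must do so, since $\Ext^{69}_\F(I,I)=0$. By \eqref{target}, $f$ is not injective on $\Ext^{70}(M_4,M_4)$.

On the other hand, \eqref{vanish} gives $\Ext^{69-j}(M_5,Q_{v(j)})=0$ for $1\le j\le69$. By Proposition \ref{criterion} and \eqref{target}, $f$ is injective on $\Ext^{70}(M_5,M_5)$. The conclusion follows from \eqref{triangle}.
\end{proof}

\end{document}
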